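# Two-Loop All-Plus Rational Terms for Any Number of Gluons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the rational terms of the two-loop all-plus amplitudes of pure Yang–Mills theory in closed form, for any number of gluons and with full color dependence. We work with vacuum diagrams in a self-dual background. We first derive the separability property conjectured by Badger, Mogull and Peraro, and extended to subleading color by Kosower and Pögel: the rational terms are given by the coefficient of $(D_s-2)^2$. We then evaluate this coefficient. For the subleading-color single-trace amplitude, the result establishes the all-$n$ conjecture of Dunbar, Perkins and Strong.

## I. Introduction

Precise predictions for multijet production at the Large Hadron Collider require two-loop QCD amplitudes with many legs. Each additional leg has taken years of work. Formulas valid at every multiplicity are rare at this order, and they test both methods and conjectured structures.

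The all-plus gluon amplitudes are the natural place to look for one. They vanish at tree level, and at one loop they are rational functions known for all $n$ [1,2]. At two loops, Bern, Dixon and Kosower obtained the four-gluon amplitude [3]. The five-gluon amplitude followed from work of Badger, Frellesvig and Zhang, of Gehrmann, Henn and Lo Presti, and of Badger *et al.* [4].

The polylogarithmic terms are known for all $n$. Dunbar, Jehu and Perkins found them at leading color [5], and Dalgleish, Dunbar, Perkins and Strong at full color [6]. The rational terms have been computed one multiplicity at a time by augmented recursion, and are known through seven gluons [6–8]. The planar six-gluon result was recently confirmed numerically [9]. Beyond seven gluons there is a conjecture of Dunbar, Perkins and Strong (DPS) for one color structure [10]. Ref. [11] gives a recent survey.

Badger, Mogull and Peraro (BMP) conjectured that the leading-color rational terms are the part of the amplitude proportional to $(D_s-2)^2$, where $D_s-2$ counts gluon states [12]. Kosower and Pögel (KP) named this property separability and extended the conjecture to full color [13]. Assuming it, they reproduced known results and tested the DPS formula through nine gluons. Separately, Costello, and Dixon and Morales, found all-$n$ two-loop amplitudes in theories with special matter content [14]. Morales used these to obtain one quark-loop partial amplitude of QCD [15].

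In this article we derive separability and give the rational terms for all $n$ and all color structures. The results are eqs. (2.1), (5.2), (5.5) and (5.7).

We use several earlier ideas. All-plus amplitudes are generated by a self-dual field [16], in which vector propagators reduce to scalar ones [17]. Dunne and Schubert found that the two-loop QED action in a constant self-dual field reduces to one-loop quantities [18]. Our one-loop ingredients are a version of Mahlon's off-shell currents [2]. Georgoudis and Page showed that the five-gluon finite remainder comes entirely from ultraviolet regions [19], and we find the same mechanism for all $n$.

Section II introduces the background, and Sect. III derives separability. We compute the one-loop ingredients in Sect. IV and assemble the rational terms in Sect. V. Section VI treats four and five gluons, and Sect. VII the DPS conjecture. We conclude in Sect. VIII. The appendices contain our conventions and the Wick contractions.

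## II. Review and the Self-Dual Background

### A. General Structure

We consider unrenormalized $SU(N_c)$ amplitudes with $n\ge4$ gluons at generic fixed-angle kinematics. External states are four-dimensional. Loop momenta live in $D=4-2\epsilon$ dimensions, with extra components $\mu^I$. The gluon has $d=D_s-2$ states.

The statement to be derived is

$$
\mathcal A^{(2)}=\mathbf I\,\mathcal A^{(1)}+\frac d2\,\mathcal P+\frac{d^2}4\,\mathcal R+O(\epsilon),\qquad 
\mathbf I=\frac{r_\Gamma}{\epsilon^2}\sum_{i\ne j}\mathbf T_i\cdot\mathbf T_j\,(-s_{ij})^{-\epsilon}. \tag{2.1}
$$

The first term is the usual singular term [20], with $\mathcal A^{(1)}$ kept to all orders in $\epsilon$. The functions $\mathcal P$ and $\mathcal R$ are independent of $d$. Separability says that $\mathcal P$ is purely polylogarithmic, of weight two, and that $\mathcal R$ is rational.

We rely on three standard results.

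1. Once subdivergences are subtracted, ultraviolet poles are local and respect background gauge invariance [21].
2. Infrared divergences at fixed angle come from regions consisting of one connected hard subgraph, jets collinear to external legs, and soft lines. An integral is infrared finite if its power counting is convergent in every such region [22].
3. A sum of massless one-loop $m$-point integrals of rank at most $m-2$ reduces, through $O(\epsilon^0)$, to scalar boxes, triangles and bubbles. The coefficients are independent of $\epsilon$ and fixed by four-dimensional cuts [23]. The bubbles are absent if each two-particle cut vanishes under a large BCFW shift of the cut legs [24].

### B. The Background

We scale the spinors so that $\lambda_i=(1,z_i)$, and set $\eta=(0,1)$. A vector $p$ is a pair of dotted spinors $(p',p'')$, with $k_i=(\tilde\lambda_i,z_i\tilde\lambda_i)$. Then

$$
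\langle ij\rangle=z_j-z_i,\qquad p^2=[p''\,p'],\qquad [p\,q]\equiv[p'\,q'].
$$

A *word* is an ordered list of distinct gluon labels. For a word $w=1\ldots m$, define

$$
c(w)=\frac1{\langle12\rangle\cdots\langle m{-}1\;m\rangle},\qquad E_w=E_1\cdots E_m,\qquad E_i=T^{a_i}e^{k_i\cdot x},
$$

with $c=1$ for $m\le1$. The total momentum of the word is $P_w$, and $P_{<j}$, $P_{\le j}$, $P_{>j}$ are partial sums within it. Products with a repeated label are always discarded.

The background is the sum of all-plus Berends–Giele currents [16],

$$
D=\partial+A,\qquad A'=0,\qquad A''=\partial'\Psi,\qquad \Psi=\sum_{w\neq\emptyset}c(w)E_w. \tag{2.2}
$$

The amplitude is the part of the connected vacuum diagrams in this field that is linear in each $E_i$, with external-leg corrections omitted [25].

Most of our algebra uses one rule. Splitting a word after letter $r$ multiplies $c(w)$ by $\langle r\;r{+}1\rangle$, and these factors telescope:

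$$
\sum_{a\le r<b}\langle r\;r{+}1\rangle=\langle ab\rangle. \tag{2.3}
$$

For example, the one nontrivial self-duality equation, $[D''D'']=0$, becomes $P_w^2+\sum_{i<j}\langle ij\rangle[ij]=0$.

Let $\phi_a$ be the part of $\Psi$ containing the label $a$, and let $\psi_a=\partial'\phi_a$. The same rule gives

$$
(D''-z_aD')\phi_a=0,\qquad 
\phi_a\phi_b=\langle ab\rangle\sum_{w:\ a\text{ before }b}c(w)E_w. \tag{2.4}
$$

The first equation says that $D\phi_a=\lambda_a\psi_a$.

### C. Propagators

In background Feynman gauge, the ghosts and the $n_s=D_s-4$ extra gluon components propagate with $G$, and the four-dimensional components with $G_{\alpha\beta}$:

$$
G=\Delta^{-1},\qquad G_{\alpha\beta}=(\Delta-2F)^{-1}_{\alpha\beta},\qquad \Delta=\mu^2-D^2.
$$

Let $e^0$ be the unit matrix, and let $e^i$ be the three 't Hooft matrices acting on undotted indices. They commute with $F$, and $e^i_{\alpha\beta}F_{\alpha\beta}=0$. The operators $D^A_\alpha=e^A_{\alpha\beta}D_\beta$, with $A=0,\ldots,3$, therefore obey

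$$
D^A_\alpha D^B_\alpha=\delta^{AB}D^2,\qquad D^A_\alpha D^A_\beta=\delta_{\alpha\beta}D^2+2F_{\alpha\beta}.
$$

It follows that [17]

$$
\mu^2G_{\alpha\beta}=\delta_{\alpha\beta}+D^A_\alpha G D^A_\beta,\qquad D^A_\alpha G_{\alpha\beta}=GD^A_\beta. \tag{2.5}
$$

Let $\mathrm{Tr}$ denote the operator trace, including the integral over $\mu$. Cyclicity and the first identity give

$$
\mathrm{Tr}\big[\mu^2(\tfrac14G_{\alpha\alpha}-G)\big]=0. \tag{2.6}
$$

At $\mu=0$, eq. (2.4) implies $D^2\phi_b=0$, and $D^A\cdot(\xi\psi_b)=0$ for any constant undotted spinor $\xi$. Thus $\phi_b$ and $\xi\psi_b$ solve the scalar and vector wave equations. Neither has a pole in its total momentum squared.

Consequently, an amputated scalar line with both ends on shell vanishes. An amputated on-shell vector line $\mathcal T$ obeys

$$
\mathcal T\cdot(\xi\tilde\lambda_b)=0 \tag{2.7}
$$

at either end $b$. Both statements require only that $b$ not be collinear to a gluon absorbed by the line.

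A current containing every gluon except $i$ is proportional to the polarization $\varepsilon_i=\eta\tilde\lambda_i$. Diagrams containing it are scaleless, and we drop them. They play no part in the cancellations below, because $\varepsilon_i\cdot k_i=0$ and $F_iF_i=0$.

## III. Separability

### A. Reduction of the Vacuum Diagrams

For operators on three lines joining two points $x$ and $y$, define

$$
\Theta[O_1O_2O_3]=\int f^{abc}f^{a'b'c'}\,O_1^{aa'}(x,y)\,O_2^{bb'}(x,y)\,O_3^{cc'}(x,y).
$$

The integral is over $x$, $y$ and the $\mu_r$, with $\mu_1+\mu_2+\mu_3=0$. An absent factor stands for the unit operator. We need

$$
\begin{aligned}
B_0&=\Theta[G_1G_2], & B_1&=\tfrac14\Theta[G_1G_{2\alpha\alpha}],\qquad B_2=\tfrac14\Theta[G_{1\alpha\beta}G_{2\alpha\beta}],\\
\Sigma&=\Theta[\mu_1^2G_1G_2G_3], & Y_r&=\tfrac14\Theta[\mu_r^2G_{1\alpha\beta}G_{2\alpha\beta}G_3],\\
Q_r&=\Theta[D_{1\alpha}G_1G_2G_{3\alpha\beta}D_{r\beta}].
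\end{aligned}
$$

Appendix B evaluates the one-particle-irreducible diagrams, with the following results.

| Diagram | Value |
|---|---|
| three vectors | $3(B_2-Y_3)-\frac32Q_2$ |
| two vectors, one scalar | $4Y_1-Y_3$ |
| one vector, two scalars | $\frac12n_s(Q_2-Q_1)$ |
| three scalars | $\frac34(n_s-1)\Sigma$ |
| ghost loop | $-\frac12Q_2-\frac14\Sigma$ |
| quartic vertex | $-3B_2-2n_sB_1-\frac14n_s(n_s-1)B_0$ |

The $Q_r$ can be eliminated. Insert eq. (2.5) on line 1 of $Y_1$, and commute the $e^A$ through the other vector propagator. This gives $Q_1=Y_1-B_1$. Integration by parts sets $D_1+D_2=-D_3$ at both vertices, and so gives $2(Q_1+Q_2)=\Sigma-B_0$. The table then sums to

$$
(d-4)\Sigma+(8-d)Y_1-4Y_3-dB_1+\big(d-\tfrac14d^2\big)B_0.
$$

The one-loop tadpole is $d\,J$, where $J^b_\alpha=f^{abc}(D_\alpha G)^{ac}(x,x)$ is the tadpole of one real scalar (App. B). In particular $\mathcal A^{(1)}=d\,W_s$, with $W_s$ the one-loop amplitude of that scalar. Adding the reducible diagram, we obtain an identity that is exact in $\epsilon$:

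$$
\mathcal A^{(2)}=d^2\,W_{ss}-d\,U-8\,\Theta[\mu_1\cdot\mu_2\,Z], \tag{3.1}
$$

where

$$
\begin{aligned}
W_{ss}&=-\tfrac14B_0+\tfrac12\int J_\alpha\cdot G_{\alpha\beta}J_\beta,\\
U&=B_1-B_0+\Theta[\mu_1^2Z],\\
Z&=\big(\tfrac14G_{1\alpha\beta}G_{2\alpha\beta}-G_1G_2\big)G_3.
\end{aligned} \tag{3.2}
$$

The term $W_{ss}$ is the sum of the contact and gluon-exchange contributions studied by KP. We must show that the other two terms contain no rational part.

### B. Ultraviolet Contributions

Write $\Theta[\mu_1^I\mu_r^JZ]=\delta^{IJ}t_r$ for $r=1,2$. The integrals in eq. (3.1) equal $-2\epsilon\,t_r$, so only the poles of $t_r$ matter.

Since $F$ is traceless, every term of $Z$ has at least two insertions of $F$ on lines 1 and 2. The subloop (12) therefore converges. The overall divergence is logarithmic, and its counterterm is proportional to $\int F\cdot F$. For a self-dual field this is a total derivative, and it vanishes by momentum conservation.

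The subloop (23) is logarithmically divergent for $r=1$ and linearly divergent for $r=2$. By rotational invariance in the extra dimensions, its pole is in both cases $\mu_1^I\mu_1^J$ times the unit operator. The counterterm diagram then vanishes by eq. (2.6). The same argument applies to the subloop (13) for $r=2$.

Only the subloop (13) in $U$ remains. Write

$$
U=\tfrac14\mathrm{Tr}(\mathcal K_{\alpha\beta}G_{\beta\alpha})-\mathrm{Tr}(\mathcal K^sG),\qquad 
\mathcal K^{cc'}_{\alpha\beta}=f^{abc}f^{a'b'c'}\int_{\mu_1}(\delta_{\alpha\beta}+\mu_1^2G_{1\alpha\beta})^{aa'}G_3^{bb'}, \tag{3.3}
$$

where $\mathcal K^s$ is the same kernel with a scalar on line 1.

The $\delta_{\alpha\beta}$ term of the kernel is the local matrix $\hat\Phi^{cc'}=f^{abc}f^{ab'c'}\Phi^{bb'}$, with $\Phi=G(x,x)$. We show in Sect. IV that $\Phi$ has a rational limit $\Phi_0$ at $\epsilon=0$.

The pole in the other term gives a covariant local operator of dimension two. The bubble integral in eq. (A1) fixes the coefficient of $D^2$ to be $-N_c/6$. The triangle with one insertion of $2F$ has color factor $N_c/2$ and gives $-N_cF/2$. A term proportional to $\mu_2^2$ drops out by eq. (2.6). The local part of the kernel is thus

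$$
\mathcal K_0=\hat\Phi_0-N_c\big(\tfrac16D^2+\tfrac12F\big), \tag{3.4}
$$

and that of $\mathcal K^s$ is the same without $F$.

We now remove $D^2$ using the equations for the propagators and eq. (2.6). This gives $U=U_0+\epsilon U_1$, where $U_1$ is ultraviolet finite and

$$
U_0=\mathrm{Tr}\big[\hat\Phi_0(\tfrac14G_{\alpha\alpha}-G)\big]-\frac{N_c}{24}\mathrm{Tr}(F_{\alpha\beta}G_{\beta\alpha}) \tag{3.5}
$$

is a one-loop integral.

### C. Infrared Regions

Expanding $Z$ gives graphs with scalar propagators and cubic vertices. The vertices are $x$, $y$, and insertions of $2A\cdot\partial$ or $2F$. An insertion carrying several gluons is off shell and belongs to the hard subgraph $H$.

Let jet momenta scale as $(1,\kappa^2,\kappa)$ and soft momenta as $\kappa^2$, and ignore numerators at first. Consider a jet with $N$ lines, $V$ vertices, $h$ ends on $H$, $s$ attached soft lines, and $L$ loops that avoid $H$. Then

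$$
3V=2N-h+s+1,\qquad L=N-h-V+1.
$$

The jet contributes the power $4(N-V)-2N=-2L-2s$. The soft subgraph contributes $+2$ for each end on a jet or on $H$, and $-2$ for each of its $V_S$ vertices. With $s_H$ soft ends on $H$, and $L$ now summed over jets, the total power of $\kappa$ is

$$
2(s_H-V_S-L). \tag{3.6}
$$

Only $x$ and $y$ can be soft vertices. Also $L\le1$, and $L=1$ requires both $x$ and $y$ to lie in the same jet.

A gluon outside $H$ couples either through $2\varepsilon_i\cdot\ell=O(\kappa)$ or through $F_i$. In a logarithmic region, only $F_i$ contributes.

*Both loop momenta soft or collinear.* The numerator $\mu_1^I\mu_r^J$ supplies at least $\kappa^2$. If $V_S\ge1$, all three $\mu_r$ are soft and it supplies $\kappa^4$. The total power is therefore nonnegative, and it vanishes only when $s_H=0$ and either $V_S=2$ or $L=1$.

In these cases $H$ contains neither $x$ nor $y$. It is a stretch of a single line, with both ends in jets. We sum over the insertions on this stretch, keeping the rest of the graph fixed. If the stretch lies on line 3, the sum is an on-shell scalar line and vanishes.

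If it lies on line 1 or 2, the sum is $\mathcal T$. With one jet $j$, the Lorentz trace is $\mathrm{tr}(\mathcal TF_j)$. With two jets, one of them, say $j$, contains neither $x$ nor $y$, so the trace again contains $\mathcal TF_j$. The columns of $F_j$ have the form $\xi\tilde\lambda_j$, and eq. (2.7) gives $\mathcal TF_j=0$.

Each of these regions thus gains a power of $\kappa$ and converges. The same holds when a subloop outside $H$ is replaced by its counterterm.

*One loop inside $H$.* Now $V_S=L=0$, and the soft or collinear propagators lie on one line. A divergence requires this line to carry insertions of $F$, and its $\mu$ to be absent from the numerator. No line of $t_2$ qualifies, so

$$
\Theta[\mu_1\cdot\mu_2\,Z]=O(\epsilon). \tag{3.7}
$$

In $U$, only line 2 of the vector term qualifies. Its divergences are those of a one-loop integral, with $\mathcal K$ evaluated on shell.

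### D. Soft and Collinear Terms

The on-shell kernel is fixed by the one-loop amplitude. Regard $W_s$ as a functional of the gauge field. On covariantly transverse fields, its second variation has the kernel

$$
-\delta_{\alpha\beta}\hat\Phi-2D_{1\alpha}G_1G_3D_{1\beta},
$$

with color contracted as in eq. (3.3). Equation (2.5) then shows that

$$
\mathcal K(v_1,v_2)=-\tfrac12\sum_A\delta^2W_s(e^Av_1,e^Av_2)
$$

whenever $D^A\cdot v_{1,2}=0$. On two undotted spinors, $\sum_Ae^A\otimes e^A$ is twice the difference of the identity and the exchange operator. Hence

$$
\mathcal K(\xi_1\psi_a,\xi_2\psi_b)=\delta^2W_s(\xi_2\psi_a,\xi_1\psi_b)-\delta^2W_s(\xi_1\psi_a,\xi_2\psi_b).
$$

By antisymmetry it suffices to take $\xi_1=\eta$ and $\xi_2=\lambda_a-z_a\eta=\lambda_b-z_b\eta$. We use $\lambda_a\psi_a=D\phi_a$ and the Ward identity $\delta^2W_s(D\phi,v)=-\delta W_s([v,\phi])$ to find

$$
\mathcal K(\xi_1\psi_a,\xi_2\psi_b)=\langle\xi_2\xi_1\rangle\Big\{\langle ab\rangle\,\delta^2W_s(\eta\psi_a,\eta\psi_b)+\delta W_s\big(\eta\,\partial'[\phi_a,\phi_b]\big)\Big\}. \tag{3.8}
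$$

By eq. (2.4), the braces contain $\langle ab\rangle$ times the amplitude $W_s$ with $a$ and $b$ as additional gluons. At $z_a=z_b$, they contain the amplitude with a single additional gluon of momentum $k_a+k_b$, whose color is the commutator of the two colors.

A soft divergence arises from adjacent insertions $2F_i\,2F_j$. Substituting $F_{i\alpha\beta}=k_{i\alpha}\varepsilon_{i\beta}-\varepsilon_{i\alpha}k_{i\beta}$ into eq. (3.8), the integrand of $-U$ tends to

$$
-\frac{s_{ij}\,\mathbf T_i\cdot\mathbf T_j\,W_s}{\Delta(\ell+k_i)\,\Delta(\ell)\,\Delta(\ell-k_j)},\qquad \Delta(\ell)=\mu^2-\ell^2, \tag{3.9}
$$

for each ordered pair. These triangles integrate and sum to $\mathbf I\,W_s$.

A collinear divergence arises from one insertion $2F_i$, with $k_a=uk_i$ and $k_b=(1-u)k_i$. Equation (3.8) gives $-N_cW_s/[u(1-u)]$ as the coefficient of the two collinear propagators. By color conservation, the triangles (3.9) give $-N_cW_s[1/u+1/(1-u)]$. The two agree, so the triangles remove every infrared divergence of $-U$.

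On shell, $(\mathcal K-\mathcal K_0)/\epsilon$ is finite by the preceding two subsections. The same statements therefore hold for $U_0$, with $W_s$ replaced by its value $W_{s0}$ at $\epsilon=0$. By linearity, $U_1+\mathbf I(W_s-W_{s0})/\epsilon$ is finite. Inserting this and eq. (3.7) into eq. (3.1) gives eq. (2.1), with

$$
\mathcal P=-2\,(U_0+\mathbf I\,W_{s0})\big|_{\epsilon=0},\qquad \mathcal R=4\,W_{ss}\big|_{\epsilon=0}. \tag{3.10}
$$

### E. The Polylogarithmic Part

Each term of eq. (3.5) has at least two vertices without loop momentum. It therefore satisfies the rank condition of Sect. II A, and reduces to scalar integrals.

Consider a two-particle cut with legs $a$ and $b$. The scalar term does not contribute, since its on-shell line vanishes. In the vector term, $\mathcal T$ commutes with the $e^i$ and obeys eq. (2.7) at both ends. It is thus proportional to $\tilde\lambda_a\tilde\lambda_b\,\mathcal A^{(0)}(a^-,b^-,\ldots)/\langle ab\rangle$. With eq. (3.8), the cut is the product of an MHV tree and the one-loop all-plus amplitude (A2).

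Now shift $\lambda_a\to\lambda_a+t\lambda_b$ and $\tilde\lambda_b\to\tilde\lambda_b-t\tilde\lambda_a$. The tree falls at least as $1/t$. In eq. (A2), the denominator grows as $t$ when $a$ and $b$ are adjacent, and as $t^2$ otherwise. The numerator grows no faster. The cut vanishes at large $t$, so there are no bubbles.

Thus $\mathcal P$ is a finite sum of scalar boxes and triangles with $\epsilon$-independent coefficients. It has weight two and no rational term. Its cuts are those from which refs. [5,6] obtain the polylogarithms. It remains to compute $\mathcal R$.

## IV. One-Loop Ingredients

### A. The Scalar Propagator

Write $G\,e^{\ell\cdot x}=\sum_wG_w(\ell)E_w\,e^{\ell\cdot x}$, with the $E_i$ acting in the adjoint representation. For $w=1\ldots m$, set $\ell_j=\ell+P_{>j}$ and $\Delta_j=\mu^2-\ell_j^2$. Following Mahlon [2], define operators $M$ and $K$ by $M_\emptyset=1/\Delta(\ell)$, $K_\emptyset=0$, and

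$$
M_w=c(w)\sum_{j=1}^m\frac{[j\,\ell_j]}{\Delta_{j-1}\Delta_j},\qquad 
K_w=c(w)\sum_{j=2}^m\frac{[P_{<j}\,j]}{\Delta_{j-1}\Delta_j}. \tag{4.1}
$$

We claim that $\Delta M=1+\mu^2K$. Since $D^2=\partial^2+[A''\partial']$, eq. (2.3) gives

$$
\frac{(\Delta M)_w}{c(w)}=\sum_j\frac{[\ell_{j-1}\,\ell_j]\,\big(\mu^2-[\omega_j\,\ell_0']\big)}{\Delta_{j-1}\Delta_j}-\frac{[\ell_0\,\ell_m]}{\Delta_m},\qquad \omega_j=\ell_j''-z_j\ell_j'.
$$

Here $[\omega_j\ell_j']=\ell_j^2$ and $[\omega_j\ell_{j-1}']=\ell_{j-1}^2$. The Schouten identity turns the $j$th term into

$$
\frac{\mu^2[P_{<j}\,j]}{\Delta_{j-1}\Delta_j}+\frac{[\ell_0\,\ell_j]}{\Delta_j}-\frac{[\ell_0\,\ell_{j-1}]}{\Delta_{j-1}}.
$$

The last two pieces telescope, which proves the claim. Therefore

$$
G=M-\mu^2MK+\mu^4MK^2-\cdots. \tag{4.2}
$$

The series terminates for each word, and $G=M$ at $\mu=0$.

### B. Closing the Loop

We need $\Phi=G(x,x)$ and $\mathcal J=\frac12(DG+GD)(x,x)$. The latter is the color-antisymmetric part of $DG$, and determines $J$.

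The first term of eq. (4.2) gives scaleless integrals. The others contain a factor of $\mu^2$ and no repeated propagator, so they are infrared finite. They survive at $\epsilon=0$ only through ultraviolet poles. The term $\mu^{2r}MK^r$ falls as $\ell^{-2-2r}$, so only $r=1$ contributes. Equation (A1) gives

$$
\Phi_w=\tfrac12c(w)\,\Omega(w),\qquad \Omega(w)=\sum_{i<j}[ij]. \tag{4.3}
$$

From here on we set $\epsilon=0$.

For $\mathcal J$ we integrate $\frac12(\ell_0+\ell_m)G_w$ and add $\frac12(A\Phi+\Phi A)$. The terms in which $M$ carries no gluon are triangles. The remaining terms are boxes, which sum to $-\frac13A\Phi$. Together,

$$
\mathcal J_w=\frac{c(w)}{12}\sum_{i<j}[ij]\,(P_{<j}-k_j-3P_{>j})+\tfrac16(A\Phi)_w+\tfrac12(\Phi A)_w.
$$

For $i<j<l$, the sum contains $[jl]k_i+[il]k_j-3[ij]k_l$. By eq. (2.3), the last two terms replace $\lambda_i$ and $\lambda_l$ in this expression by $\lambda_j$. The Schouten identity then reduces it to $2\lambda_j([jl]\tilde\lambda_i-[ij]\tilde\lambda_l)$. With $L=P'_{<j}$ and $R=P'_{>j}$, we obtain

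$$
\mathcal J_w=\frac{c(w)}{12}\sum_j\lambda_j\chi_j,\qquad 
\chi_j=[jR](2L+\tilde\lambda_j)-[Lj](2R+\tilde\lambda_j). \tag{4.4}
$$

### C. The Curl of the Current

Define

$$
\sigma_j=\big([Lj]+[jR]+[LR]\big)^2-[LR]^2,\qquad 
\nu_{rt}=\big[P_{\le\min(r,t)}\;P_{>\max(r,t)}\big]^2.
$$

Direct expansion gives $[P_w'\,\chi_j]=-\sigma_j$.

Next apply $D''-z_jD'$ to $c(w)\chi_j$. As in eq. (2.4), everything cancels except the change in $\chi_j$ when letters are split off the word. Splitting at $r<j$ and contracting the spinor indices gives

$$
[P_{\le r}\,j]\big([P_{\le r}\,j]+2[P_{\le r}\,R]\big)=\nu_{r,j-1}-\nu_{rj}.
$$

Splitting at $r\ge j$ gives the same difference. Hence

$$
\big[(D''-z_jD')\,(c\chi_j)\big]=c(w)\sum_r\langle r\;r{+}1\rangle(\nu_{r,j-1}-\nu_{rj}).
$$

Summing over $j$ gives $[D''\mathcal J']=[D'\mathcal J'']$, which is current conservation. Summing with weight $z_j$ gives $[D''\mathcal J'']$. The three components of the curl are

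$$
\big([D'\mathcal J'],\,[D'\mathcal J''],\,[D''\mathcal J'']\big)_w=-\frac{c(w)}{12}\,S(w),
$$

where $S=(S_0,S_1,S_2)$ is the polynomial triple

$$
S(w)=\Big(\sum_j\sigma_j,\ \ \sum_jz_j\sigma_j,\ \ \sum_jz_j^2\sigma_j-\sum_{r,t=1}^{m-1}\langle r\;r{+}1\rangle\langle t\;t{+}1\rangle\,\nu_{rt}\Big). \tag{4.5}
$$

## V. Color Structure and the Rational Terms

### A. Full Color

The exchanged gluon in eq. (3.2) has $\mu=0$, where eq. (2.5) gives $G_{\alpha\beta}=-D^A_\alpha G^2D^A_\beta$. Its contribution is therefore $\frac12\int\sum_A(GD^A\cdot J)^2$. In spinor components, the sum over $A$ is a $2\times2$ determinant, whose bilinear form is

$$
S\circ\bar S=\tfrac12(S_0\bar S_2+S_2\bar S_0)-S_1\bar S_1.
$$

Let $X^a=\mathrm{ad}\,T^a$, so that $J=\frac12T^a\,\mathrm{tr_{ad}}(X^a\mathcal J)$. Let $\mathcal B$ be $G$ applied to the curl of $J$. Then

$$
\mathcal R=-\tfrac12\,\mathrm{tr_{ad}}(X^a\Phi X^a\Phi)-4\,\mathrm{tr}(\mathcal B\circ\mathcal B). \tag{5.1}
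$$

Write $X_w$ for the ordered product of the $X^{a_i}$ along a word. Inserting the results of Sect. IV gives our main formula:

$$
\boxed{\begin{aligned}
\mathcal R={}&-\frac18\sum_{w,\bar w}c(w)c(\bar w)\,\Omega(w)\Omega(\bar w)\;\mathrm{tr_{ad}}(X^aX_wX^aX_{\bar w})\\
&-\frac1{144}\sum_{u,w,\bar u,\bar w}M_u(P_w)\,M_{\bar u}(P_{\bar w})\,c(w)c(\bar w)\;S(w)\circ S(\bar w)\\
&\qquad\qquad\times\mathrm{tr_{ad}}(X^aX_w)\,\mathrm{tr_{ad}}(X^bX_{\bar w})\;\mathrm{tr}\big[(X_uT^a)(X_{\bar u}T^b)\big].
\end{aligned}} \tag{5.2}
$$

Each sum runs over all distributions of the $n$ labels into the indicated words. The words $w$ and $\bar w$ have at least two letters, while $u$ and $\bar u$ may be empty. The propagator factors are

$$
M_\emptyset(q)=-\frac1{q^2},\qquad M_u(q)=c(u)\sum_{j\in u}g_j(q+P_{>j}),\qquad g_j(q)=\frac{[j\,q]}{q^2(q+k_j)^2}.
$$

The expression is rational, which completes the derivation of separability.

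Every partial amplitude follows by expanding the commutators. Writing $A_1\otimes A_2$ for the map $Y\mapsto A_1YA_2$, the Fierz identity gives

$$
\begin{aligned}
\mathrm{tr_{ad}}\big[X^a(A_1\otimes A_2)X^a(C_1\otimes C_2)\big]={}&\mathrm{tr}A_1\,\mathrm{tr}C_1\,\mathrm{tr}(A_2C_2)+\mathrm{tr}(A_1C_1)\,\mathrm{tr}A_2\,\mathrm{tr}C_2\\
&-\mathrm{tr}(A_1C_1A_2C_2)-\mathrm{tr}(C_1A_1C_2A_2).
\end{aligned} \tag{5.3}
$$

The exchange term always produces three traces, with an empty trace counting as $N_c$. We now extract the two single-trace amplitudes.

### B. The Leading-Color Amplitude

The coefficient $R_{n:1}$ of $N_c^2\,\mathrm{tr}(T^{a_1}\cdots T^{a_n})$ requires an empty trace in each loop. The two orientations of a loop contribute equally. Thus $J$ becomes $N_c\mathcal J$, and the contact term becomes $-N_c^2\,\mathrm{tr}\,\Phi^2$, with words now in the fundamental representation.

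The propagator attaches a word $u$ to the left of $w$ and a word $v$ to its right. The coefficient is $(-1)^{|v|}$ times the sum of $M(P_w)$ over all shuffles of $u$ with the reverse of $v$. We write it as $c(u)c(v)\,\gamma(u,w,v)$.

Consider the terms containing $g_j$ with $j\in u$, and let $v=v_1v_2$, where $v_1$ acts before $j$. By eq. (A3), the shuffles sum to $c(u)\,c(v_1jv_2)$. For $g_l$ with $l\in v$, they similarly sum to $-c(v)\,c(u_1lu_2)$. Inserting $j$ between letters $r$ and $r+1$ multiplies $c$ by $1/\langle rj\rangle+1/\langle j\;r{+}1\rangle$, with one term absent at either end of the word. Collecting terms,

$$
\gamma(u,w,v)=
\begin{cases}
-1/P_w^2, & u=v=\emptyset,\\[3pt]
\sum_{j\in u}g_j(P_{>j}), & u\ne\emptyset,\ v=\emptyset,\\[3pt]
-\sum_{l\in v}g_l(P_{<l}), & u=\emptyset,\ v\ne\emptyset,\\[3pt]
\displaystyle\sum_{j\in u,\,l\in v}\frac{g_j(q)-g_j(q+k_l)+g_l(q+k_j)-g_l(q)}{\langle jl\rangle}, & \text{otherwise.}
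\end{cases} \tag{5.4}
$$

Here partial sums refer to the word $uwv$, and $q$ is the total momentum strictly between $j$ and $l$. The leading-color result is

$$
\boxed{\begin{aligned}
R_{n:1}&=-\sum_{(\pi,\bar\pi)}\Big[\tfrac14\,c(\pi)c(\bar\pi)\,\Omega(\pi)\Omega(\bar\pi)+\tfrac1{36}\,V(\pi)\circ V(\bar\pi)\Big],\\
V(\pi)&=\sum_{\pi=uwv,\ |w|\ge2}c(u)c(w)c(v)\,\gamma(u,w,v)\,S(w).
\end{aligned}} \tag{5.5}
$$

The first sum is over ordered pairs of complementary arcs of the cycle $(1\ldots n)$, each with at least two gluons. The number of terms grows polynomially with $n$.

### C. The Subleading-Color Single-Trace Amplitude

The coefficient $R_{n:1\mathrm B}$ of the single trace with no factor of $N_c$ comes only from the second line of eq. (5.3). Let $\rho_{ij}=[ij]/\langle ij\rangle$. Equations (2.4) and (4.3) give

$$
\Phi=\tfrac12\sum_{i\ne j}\rho_{ij}\,\mathrm{ad}\,\phi_i\,\mathrm{ad}\,\phi_j
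=\tfrac12\sum_{i\ne j}\rho_{ij}\big(\phi_i\phi_j\otimes1+1\otimes\phi_i\phi_j-2\,\phi_i\otimes\phi_j\big).
$$

The relevant part of eq. (5.1) is then

$$
\sum_{i,j,k,l}\rho_{ij}\rho_{kl}\big[\mathrm{tr}(\phi_i\phi_k\phi_j\phi_l)-\mathrm{tr}(\phi_i\phi_j\phi_k\phi_l)\big]. \tag{5.6}
$$

We apply eq. (2.3) in each of the four gaps between the marked labels. With $\mathrm{PT}=\langle12\rangle\langle23\rangle\cdots\langle n1\rangle$, this gives

$$
\boxed{R_{n:1\mathrm B}=\frac2{\mathrm{PT}}\sum_{i<j<k<l}\langle ij\rangle\langle jk\rangle\langle kl\rangle\langle li\rangle\,\big(2\rho_{ik}\rho_{jl}-\rho_{ij}\rho_{kl}-\rho_{jk}\rho_{li}\big).} \tag{5.7}
$$

A sum of this form also appears in the chiral-algebra amplitude of Yang–Mills theory coupled to an axion; see refs. [14] and eq. (S8) of ref. [15]. Here it is derived for the pure theory.

## VI. The Four- and Five-Gluon Amplitudes

For a two-letter word, eq. (4.5) gives $S(12)=[12]^2(2,\,z_1+z_2,\,2z_1z_2)$. Hence

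$$
S(12)\circ S(34)=[12]^2[34]^2\big(\langle13\rangle\langle24\rangle+\langle14\rangle\langle23\rangle\big).
$$

At four points, let $s=s_{12}$, $t=s_{23}$, $u=s_{13}$, and $\rho=\rho_{12}\rho_{34}=-st/\mathrm{PT}$. Then $V(12)\circ V(34)=\rho\,(t-u)/s$, and eq. (5.5) becomes

$$
R_{4:1}=-\rho-\frac\rho{18}\Big(\frac{t-u}s+\frac{s-u}t\Big)=\frac{u^2+8st}{9\,\mathrm{PT}}.
$$

This is the known result [3,13].

At five points, the known result is [4,7]

$$
9\,\mathrm{PT}\,R_{5:1}=\sum_{\text{cyclic}}\big(\rho_{12}\rho_{34}\langle23\rangle^2\langle41\rangle^2+5s_{12}s_{23}+s_{12}s_{34}\big). \tag{6.1}
$$

The two formulas can be compared by hand at the point

$$
z_i=0,\,1,\,2,\,3,\,-1,\qquad \tilde\lambda_i=(-1,4),\ (-1,-4),\ (1,0),\ (0,1),\ (1,-1),
$$

with $[ij]=\det(\tilde\lambda_i,\tilde\lambda_j)$. Equation (6.1) gives $384+380+71=835$. The contributions of eq. (5.5) to the same quantity are listed below, with both orders of each pair of arcs combined.

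| Two-gluon arc | 12 | 23 | 34 | 45 | 51 | Sum |
|---|---|---|---|---|---|---|
| contact | 36 | −54 | 108 | 36 | 216 | 342 |
| exchange | −4 | −32 | 220 | 13 | 296 | 493 |

They also total $835$.

## VII. The All-Multiplicity Conjecture for $R_{n:1\mathrm B}$

Define $\mathrm{tr}_-(ijkl)=\langle ij\rangle[jk]\langle kl\rangle[li]$, its parity conjugate $\mathrm{tr}_+$, and $\mathrm{tr}_5=\mathrm{tr}_--\mathrm{tr}_+$. In our normalization, the DPS conjecture [10] reads

$$
R^{\rm DPS}=\frac2{\mathrm{PT}}\sum_{i<j<k<l}\mathrm{tr}_5(ijkl)+4\sum_{r<i<j<s}(-1)^{j-i}\,\mathrm{tr}_5(P_{\le r}\,j\,i\,P_{\ge s})\,C_{rsij}. \tag{7.1}
$$

Here $C_{rsij}$ is the sum of $1/\mathrm{PT}$ over the orderings $(1\ldots r,\,j,\,\alpha,\,i,\,s\ldots n)$. The word $\alpha$ runs over shuffles of $(r{+}1\ldots i{-}1)$, the reverse of $(i{+}1\ldots j{-}1)$, and $(j{+}1\ldots s{-}1)$. We have included the terms with $s=r+3$, which vanish by momentum conservation.

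Equation (A3) performs the shuffles:

$$
(-1)^{j-i}C_{rsij}=\frac{\langle ij\rangle^2}{\mathrm{PT}}\,\frac{\langle r\;r{+}1\rangle}{\langle rj\rangle\langle j\;r{+}1\rangle}\,\frac{\langle s{-}1\;s\rangle}{\langle s{-}1\;i\rangle\langle is\rangle}.
$$

Pick out $k_a$ in $P_{\le r}$ and $k_b$ in $P_{\ge s}$. The sums over $a\le r<i$ and $j<s\le b$ telescope, leaving $\langle ai\rangle\langle jb\rangle/(\langle aj\rangle\langle ib\rangle\,\mathrm{PT})$. After relabeling,

$$
R^{\rm DPS}=\frac2{\mathrm{PT}}\sum_{i<j<k<l}(1-2\zeta)\,\mathrm{tr}_5(ijkl),\qquad \zeta=\frac{\langle ij\rangle\langle kl\rangle}{\langle ik\rangle\langle jl\rangle}. \tag{7.2}
$$

In eq. (5.7), the Schouten identity gives

$$
\langle ij\rangle\langle jk\rangle\langle kl\rangle\langle li\rangle\,\rho_{ik}\rho_{jl}=\zeta\,\mathrm{tr}_++(1-\zeta)\,\mathrm{tr}_-.
$$

The other two terms give $-\mathrm{tr}_+-\mathrm{tr}_-$. The summand is therefore $(1-2\zeta)\,\mathrm{tr}_5$. Equations (5.7) and (7.2) agree term by term, so the DPS formula holds for every $n$.

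## VIII. Conclusions

In a self-dual background, the two-loop vacuum diagrams of Yang–Mills theory reduce to the three terms of eq. (3.1). One vanishes as $\epsilon\to0$. A second gives the infrared poles and the polylogarithms. The third is a product of one-loop quantities and gives the rational terms (5.2). Together with the polylogarithms of refs. [5,6], this determines the full-color finite remainder for any number of gluons.

The identity (3.1) and the evaluation of the $(D_s-2)^2$ coefficient are direct calculations. The statement that this coefficient exhausts the rational terms also uses the standard classification and power counting of infrared regions.

Our formulas depend on a reference spinor term by term, and more compact forms may exist. We have not compared them with the published six- and seven-gluon expressions, apart from $R_{n:1\mathrm B}$. Quark propagators obey identities like eq. (2.5), so the inclusion of quark loops is a natural next step.

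## Appendix A: Conventions

We set $g=1$ and take $\mathrm{tr}(T^aT^b)=\delta^{ab}$. Color components and the $f^{abc}$ refer to the basis $-iT^a/\sqrt2$, so that $Y_1\cdot Y_2=-2\,\mathrm{tr}(Y_1Y_2)$ for Lie-algebra elements. The color charges satisfy $\mathbf T_i^2=N_c$. We use

$$
s_{ij}=\langle ij\rangle[ji],\qquad r_\Gamma=\frac{\Gamma(1+\epsilon)\Gamma^2(1-\epsilon)}{\Gamma(1-2\epsilon)}.
$$

Vacuum diagrams are Euclidean. Plane waves are written $e^{k\cdot x}$ with $k=ik_E$, so $k^2$ is the mostly-minus invariant. Each loop carries the measure $d^D\ell_E/\pi^{D/2}$. Up to $O(\epsilon)$,

$$
\int\frac{\mu^2}{\Delta_0\Delta_1}=-\frac{(\ell_0-\ell_1)^2}6,\qquad 
\int\frac{\mu^2\,\{1,\ell_\alpha\}}{\Delta_0\Delta_1\Delta_2}=-\frac12\{1,\bar\ell_\alpha\},\qquad 
\int\frac{\mu^2\,\ell_\alpha\ell_\beta}{\Delta_0\Delta_1\Delta_2\Delta_3}=\frac{\delta_{\alpha\beta}}{12}. \tag{A1}
$$

Here $\bar\ell$ is the value of $\ell$ at which $\ell_0+\ell_1+\ell_2=0$.

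Amplitudes are normalized as in ref. [13]. For $d=2$, the leading-color one-loop amplitude is [1,2]

$$
A^{(1)}_{n:1}=-\frac1{3\,\mathrm{PT}}\sum_{i<j<k<l}\mathrm{tr}_-(ijkl)+O(\epsilon). \tag{A2}
$$

The other one-loop partial amplitudes are sums of its permutations. For spinors of general normalization, one rescales them to $\langle i\eta\rangle=1$ at fixed momenta, applies our formulas, and divides by the original $\prod_i\langle i\eta\rangle^2$.

Reversing a word multiplies $c(w)$ by $(-1)^{|w|-1}$. The eikonal identity [26] takes the form

$$
\sum_{w\,\in\,\text{shuffles of }u,v}c(j\,w\,i)=\langle ji\rangle\,c(j\,u\,i)\,c(j\,v\,i). \tag{A3}
$$

It follows from the Schouten identity by induction on the first letter of $w$. Sending $z_j$ or $z_i$ to infinity removes that letter, together with the factor $\langle ji\rangle$.

## Appendix B: Wick Contractions

Split the quantum field as $a_M=(a_\alpha,\varphi_I)$, and let $b^i=D^i_\alpha a_\alpha$. The cubic vertices $D_Ma_N\cdot[a_M,a_N]+D_M\bar c\cdot[a_M,c]$ become

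$$
-\tfrac12b^i\cdot e^i_{\alpha\beta}[a_\alpha,a_\beta]+\partial_Ia_\alpha\cdot[\varphi_I,a_\alpha]+D_\alpha\varphi_I\cdot[a_\alpha,\varphi_I]+\partial_I\varphi_J\cdot[\varphi_I,\varphi_J]+D_M\bar c\cdot[a_M,c].
$$

In the first term we have dropped a multiple of the total derivative $\epsilon_{\alpha\beta\gamma\delta}D_\alpha a_\beta\cdot[a_\gamma,a_\delta]$. The quartic vertex is $\frac14[a_M,a_N]^2$. The two-loop diagrams are half the expectation value of the squared cubic action, minus that of the quartic action.

A derivative at $y$ acts as $-D$ on the right of a propagator. Equation (2.5) then gives

$$
\langle b^ib^j\rangle=\delta^{ij}(1-\mu^2G),\qquad \langle b^ia_\beta\rangle=GD^i_\beta,\qquad \langle a_\alpha b^j\rangle=-D^j_\alpha G.
$$

*Three vectors.* The prefactor is $\frac18$. Each of the two contractions joining $b$ to $b$ gives $12(B_2-Y_3)$. Each of the other four gives $-3Q_2$, because $\sum_{i,j}e^je^ie^je^i=-3$.

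*Two vectors and one scalar.* The direct and crossed contractions give

$$
\tfrac12\Theta[(\mu_1^2-\mu_1\cdot\mu_2)G_{1\alpha\beta}G_{2\alpha\beta}G_3]=4Y_1-Y_3.
$$

*One vector and two scalars.* For each flavor, the direct and crossed contractions give $-\frac12Q_1$ and $\frac12Q_2$.

*Three scalars.* The symmetry factor is $\frac1{12}$, and the squared vertex is $3(n_s-1)(\mu_1^2+\mu_2^2+\mu_3^2)$.

*Ghost loop.* Only the crossed contraction exists, and it carries a minus sign. It gives

$$
-\tfrac12Q_2+\tfrac12\Theta[\mu_1\cdot\mu_2\,G_1G_2G_3]=-\tfrac12Q_2-\tfrac14\Sigma.
$$

*Quartic vertex.* The three contractions give

$$
-\tfrac14\Big\{\Theta[G_{1MM}G_{2NN}]-\Theta[G_{1MN}G_{2NM}]+\int(f^{abc}G^{bc}_{MN})^2\Big\}.
$$

Since $G_{\alpha\beta}$ commutes with the $e^i$, it equals $\delta_{\alpha\beta}\,g+h_{\alpha\beta}$ with $h$ antisymmetric in $\alpha\beta$. At coincident points, $g$ is symmetric in color and $h$ is antisymmetric. The Jacobi identity turns the last term into $2\Theta[h_{1\alpha\beta}h_{2\alpha\beta}]$. The purely vector part is then

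$$
-3\Theta[g_1g_2]-\tfrac34\Theta[h_{1\alpha\beta}h_{2\alpha\beta}]=-3B_2.
$$

The terms containing scalars give $-2n_sB_1-\frac14n_s(n_s-1)B_0$.

*Tadpoles.* Each scalar contributes $J$, and the ghost contributes $-J$. In the vector vertex, the contraction of $a_\alpha$ with $a_\beta$ vanishes because $e^i_{\alpha\beta}G_{\alpha\beta}=0$. The contractions of $b$ with $a$ give $3J$. The total is $(n_s+2)J=d\,J$. The tadpole of $\varphi_I$ is odd in $\mu^I$ and vanishes.
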